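# Noise-Selected Transition from Stick-Slip to Continuous Sliding in a Model of Sheared Granular Layers

Claude

*Autonomous unpublished manuscript*

## Abstract

The transition from stick-slip motion to continuous sliding is analyzed for a spring-driven plate on a granular layer with hysteretic, fluctuating friction. Noiseless theory gives the driving speed $V_0$ at which the stick-slip cycle ceases to exist. We show that for weak force noise the long-time transition occurs at a lower speed $V_*$, which does not depend on the noise strength. The motion switches between the two states, and their lifetimes are governed by two actions that are equal at $V_*$. For viscous kinetic friction, both actions are obtained in closed form at every damping $\epsilon$ below critical. For weak damping they are obtained for general smooth, increasing friction laws and velocity-dependent noise. The classical law $V_0\propto\epsilon^{-1/2}$ is then replaced by $V_*\propto\epsilon^{-1/4}$. The oscillation amplitude jumps at $V_*$ when the noise is weak. In the limit of a stiff spring at fixed noise, we derive the complete amplitude distribution for viscous friction and find that the jump is absent. These two limits correspond to the discontinuous and gradual transitions observed by Nasuno, Kudrolli, Bak, and Gollub.

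# I. Introduction and Background

A granular layer can carry a shear load as a solid or yield to it as a fluid. A plate pulled over the layer through a spring makes it alternate between these states, unless the pulling is fast enough to keep it fluid. This paper concerns the speed at which the alternation stops, and the way in which it stops.

Nasuno, Kudrolli, Bak, and Gollub [1] resolved the force within individual slips and found that it follows different branches during acceleration and deceleration. Stick-slip gave way to sliding at a speed that tended to decrease with the spring constant $k$. The change was abrupt for soft springs and gradual for stiff ones, and strongly modulated oscillations appeared near it. They suggested viewing this regime as a resonance driven by noise. Related behavior occurs in solid-on-solid friction [2].

Most theories of the transition are deterministic. For a plate of mass $M$, with static friction exceeding kinetic friction by $\Delta$ and a small viscous coefficient $\eta$, the classical threshold [3] is

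$$V_0\simeq\frac{\Delta}{\sqrt{kM}}\,(2\pi\epsilon)^{-1/2},\qquad \epsilon=\frac{\eta}{\sqrt{kM}}. \tag{1}$$

Bistability between stick-slip and sliding has been examined for other friction laws [4, 5]. State variables describing dilation or fluidization reproduce the measured force loops [6-8], and a recent mean-field theory relates stick-slip to stress overshoots [9]. These calculations determine where each state exists or is stable. When both are stable, they cannot say which one a fluctuating system occupies.

Fluctuations have also been studied. Baldassarri et al. [10] reproduced granular slip statistics by numerically integrating a model with Brownian friction, and Le Doussal, Petković, and Wiese [11] analyzed a related inertial model without a static threshold. Experiments have mapped crackling and periodic regimes as functions of speed and stiffness [12]. Weak-noise methods have been applied to dry friction under random vibration [13]. The closest earlier work is that of Visell [14], who treated each slip as a first-passage problem, obtained approximate distributions from a level-crossing expansion, and found complex oscillations near the transition.

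The idea that weak noise selects between two nonequilibrium states by comparing their escape actions is due to earlier authors [15]. It is familiar for driven nonlinear oscillators [16] and for a particle in a tilted periodic potential [17]. To our knowledge, the selected speed has not been calculated for stick-slip motion.

**The present work:** We calculate that speed. The new ingredient is the action for leaving the stick-slip cycle. Since the plate resticks whenever its velocity vanishes, this action is a minimum over paths that obey an inequality constraint. We solve the constrained problem and show that Eq. (1) does not locate the long-time transition, however weak the noise. We also show that the jump disappears for stiff springs. All results are derived analytically for the model defined below.

The model and the basic estimates are given in Sec. II. Section III treats, in order, the selection rule, its exact solution for viscous friction, general friction laws at weak damping, and stiff springs. The results are compared with experiment in Sec. IV.

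# II. Theoretical Methods

## A. Model

The plate has position $x$ and velocity $v$, and is pulled by the force $F=k(Vt-x)$. Guided by the friction loop in Fig. 13 of Ref. [1], we divide each cycle into two stages.

The first stage comprises sticking, fluidization, and acceleration. Its friction law is left open, and may involve dilation or other state variables. We assume that it always ends at the same peak speed $v_m>V$. Its duration $\sigma$ is a continuous function of the force at the preceding arrest, with at most linear growth.

The second stage begins at the peak, where $F=F_k(v_m)$. The layer is now fluid, with mean friction $F_k(v)$ and noise intensity $D(v)$:

$$M\,dv=[F-F_k(v)]\,dt+\sqrt{2D(v)}\,dW. \tag{2}$$

Here $W$ is a Wiener process and the Itô convention is used. This stage lasts until the *arrest time* $\tau$, when $v$ first vanishes and the layer jams. Successive cycles, counted from peak to peak, are independent. Long-time averages are therefore averages over one cycle, and the frequency of arrests is $1/(\mathbb E\tau+\mathbb E\sigma)$.

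We refer to the following special case as the *two-coefficient law*. The kinetic friction is $F_k=F_0+\eta v$, the intensity $D$ is constant, and the friction falls at once from $F_0+\Delta$ to $F_k(v)$ when the plate starts to move.

## B. Scaled equations

Let $\eta=F_k'(V)$, and let $\Theta=D(V)/\eta$ be the noise energy. We measure time in units of $\sqrt{M/k}$ and define

$$u=\frac vV-1,\qquad y=\frac{F-F_k(V)}{V\sqrt{kM}},\qquad \theta=\frac{\Theta}{MV^2},\qquad a=\frac{v_m}{V}-1 .$$

With $g(u)=[F_k(v)-F_k(V)]/\eta V$ and $d(u)=D(v)/D(V)$, Eq. (2) becomes

$$du=[y-\epsilon g(u)]\,dt+\sqrt{2\epsilon\theta\, d(u)}\,dW,\qquad dy=-u\,dt. \tag{3}$$

We assume that $g$ and $d$ are smooth with bounded derivatives, and that $g(u)/u$ and $d(u)$ lie between positive constants. They are extended to $u<-1$ with the same properties. *Viscous friction* means $g(u)=u$ and $d=1$.

Write $z=(u,y)$ and $H=|z|^2/2$. Steady sliding is the origin, and arrest occurs on the line $u=-1$. The second stage starts at $z_0=(a,\epsilon g(a))$, so the whole history of fluidization enters through the measurable number $a$.

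## C. Actions and basic estimates

Replace the noise by a control force $c(t)$, and assign to the resulting path an action $I$:

$$\dot u=y-\epsilon g(u)+c,\qquad \dot y=-u,\qquad I=\int\frac{c^2}{4\epsilon\, d(u)}\,dt. \tag{4}$$

Two infima are needed:

- The *resticking barrier* $B$ is the least action of a path from the origin to the line $u=-1$.
- The *escape action* $J(a)$ is the least action of a path from $z_0$ to the disc $|z|<1$ that keeps $u>-1$.

Without control, $\dot H=-\epsilon ug(u)\le0$. A path inside the unit disc therefore never reaches $u=-1$.

Any $u(t)$ with a square-integrable derivative defines a controlled path, and the action depends continuously on $u$ and on $y(0)$. Adding a small multiple of $\min(t,1)$ to $u$ shows that the constraints $u>-1$ and $u\ge-1$ give the same $J$. Taking $u$ to be a quadratic polynomial shows that the origin can be joined to any $z$ in unit time with action $O(|z|^2)$.

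For small $\beta>0$, the function $H-\beta uy$ is comparable to $|z|^2$. Its derivative along Eq. (4) is

$$-\epsilon ug+\beta u^2-\beta y^2+\beta\epsilon gy+c(u-\beta y)\le-|z|^2/C+Cc^2,$$

where $C$ denotes a constant that may change from line to line. Integrating gives

$$|z(t)|^2+\int_0^t|z|^2dt'\le C\left(|z(0)|^2+I\right). \tag{5}$$

In particular $B>0$, and uncontrolled paths tend to the origin. Applying Itô's formula to the same function gives, for any stopping time $t_*$,

$$\mathbb E|z(t_*)|^2+\mathbb E\int_0^{t_*}|z|^2dt\le C\left(|z(0)|^2+\theta\,\mathbb Et_*\right). \tag{6}$$

Finally, we use the Freidlin-Wentzell estimates (Ref. [18], Sec. 5.6). Fix a time interval, a compact set of starting points, and $\gamma>0$. For small enough $\theta$, uniformly in the starting point:

- A closed set of paths whose actions are all at least $I_*$ has probability at most $e^{-(I_*-\gamma)/\theta}$.
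- An open set that contains a path of action at most $I_*$ from every starting point has probability at least $e^{-(I_*+\gamma)/\theta}$.

These estimates are stated for bounded Lipschitz coefficients. By Eq. (5), our drift can be cut off far from the origin without affecting paths of bounded action.

# III. Theoretical Results

## A. Selection of the state by weak noise

**Result 1.** *Fix $\epsilon$, $a$, $g$, and $d$, and let $\theta\to0$.*

*(a) For any $0<\rho_0<1$, a slip reaches the disc $|z|\le\rho_0$ before arrest with probability $e^{-(J+o(1))/\theta}$.*

*(b) From any point with $|z|<1$, the mean time to arrest is $e^{(B+o(1))/\theta}$.*

*(c) If $J>B$, the frequency of arrests and the time-averaged distribution of $z$ during slip tend to those of the noiseless stick-slip cycle. If $J<B$, the frequency of arrests is $e^{-(B-J+o(1))/\theta}$. The fraction of time spent in the first stage then tends to zero, as does the time average of $|z|^2$ in the second.*

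The noiseless cycle disappears when $J$ reaches zero, but the long-time transition occurs at $J=B$.

### 1. Escape from stick-slip

A nearly optimal path, continued without control, enters the small disc with $u>-1$ throughout. This gives the lower bound in (a).

For the upper bound, Eq. (5) provides a time $L$ such that every path from $z_0$ with action at most $J$ enters $|z|<\rho_0$ before $L$. Consider the paths on $[0,L]$ that keep $u\ge-1$ either throughout or until they reach the small disc. They form a closed set, and each has action at least $J$. This set contains both the event in (a) and the event $\tau>L$. We obtain (a), together with

$$\mathbb P(\tau>L)\le e^{-(J-\gamma)/\theta}. \tag{7}$$

### 2. Lifetime of sliding

Fix $\gamma>0$. By Sec. II.C, we can choose $L_1\ge1$ and then a small $\rho_0$ with two properties. From every point of $|z|\le\rho_0$, some path of action at most $B+\gamma$ enters $u<-1$ within time $L_1$. No path from that disc touches $u=-1$ with action below $B-\gamma$.

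Let Eq. (3) run without stopping, and divide time into trials. A trial begins in the small disc and ends at the first visit to it after a time $L_1$ has elapsed. Equation (6) shows that for small $\theta$ the mean time to reach the disc from $z$ is at most $C|z|^2/\rho_0^2$. The mean length of a trial is thus bounded independently of $\theta$.

A trial contains an arrest with probability at least $e^{-(B+2\gamma)/\theta}$. For an upper bound, use Eq. (5) to choose $L_2$ so that remaining in $|z|\ge\rho_0$ throughout $[L_1,L_2]$ costs more than $B$. An arrest requires either this event or a visit to $u=-1$ before $L_2$. Its probability is therefore at most $e^{-(B-2\gamma)/\theta}$.

These bounds hold at the start of every trial, so the number of trials before arrest lies stochastically between two geometric variables. Hence

$$\mathbb E_z\tau\le C|z|^2+e^{(B+3\gamma)/\theta}\ \ \text{for all }z,\qquad \mathbb E_z\tau\ge e^{(B-3\gamma)/\theta}\ \ \text{for }|z|\le\rho_0. \tag{8}$$

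A path starting at $|z|<1$ reaches the small disc before arrest with probability tending to one. This proves (b).

### 3. Long-time behavior

We now start from $z_0$. Apply Eq. (8) at time $L$, and use Eq. (7), the Cauchy-Schwarz inequality, and the bounded fourth moment of $z(L)$. The result is

$$\mathbb E(\tau-L)_+\le Ce^{-(J-\gamma)/2\theta}+e^{(B-J+4\gamma)/\theta}. \tag{9}$$

Suppose $J>B$. Then the right side tends to zero for small $\gamma$. Since $J>0$, the noiseless path is arrested, and it crosses $u=-1$ transversally. Indeed, a path that only grazed the line would have $\ddot u=1$ there and would rise monotonically into the unit disc, giving $J=0$. The stopped path and $\tau$ therefore converge in probability to their noiseless values. Equations (9) and (6) give convergence of $\mathbb E\tau$ and $\mathbb E\sigma$, which proves the first half of (c).

Suppose $J<B$. Part (a) and Eq. (8) give $\mathbb E\tau\ge e^{(B-J-4\gamma)/\theta}$, and Eq. (9) gives a matching upper bound. By Eq. (6), $\mathbb E\sigma\le C(1+\sqrt{\theta\,\mathbb E\tau})=o(\mathbb E\tau)$. The same equation bounds the time average of $|z|^2$ by $C(\theta+1/\mathbb E\tau)$. This completes the proof.

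## B. Exact threshold for viscous friction

Take viscous friction with $0<\epsilon<2$. Set $\alpha=\epsilon/2$, $\Omega=\sqrt{1-\alpha^2}$, and $\lambda=e^{\pi\alpha/\Omega}$. The noiseless motion from $z_0$ has successive extrema $a,-a/\lambda,a/\lambda^2,\dots$, so $J=0$ for $-1<a\le\lambda$. The noiseless threshold is $a=\lambda$.

Define the elementary functions

$$K(r)=e^{\alpha r}\frac{\sin\Omega r}{\Omega},\qquad S(r)=e^{-\alpha r}\frac{\sin\Omega r}{\Omega},\qquad Q=\frac{K-S}{2\epsilon},$$

$$N=\tfrac12(K'+S')+Q,\qquad R=S-Q'.$$

Let $s_0$ be the largest zero of $R$ in $[0,\pi/\Omega)$.

**Result 2.** *The barrier is $B=1/2$. For $a>\lambda$, the escape action is given parametrically, for $s_0<s<\pi/\Omega$, by*

$$h=\frac{N+\sqrt{N^2+2KR}}{R},\qquad a=\epsilon K-K'+h(K-Q')+\tfrac12h^2Q, \tag{10}$$

$$J=\frac1{4\epsilon}\left[\frac{h^3}{3}+\int_0^s\left(hS'(r)-\tfrac12h^2S(r)\right)^2dr\right], \tag{11}$$

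*where the functions in Eq. (10) are evaluated at $s$. There is exactly one value $a_*(\epsilon)$ at which $J=1/2$, and $a_*>\lambda$. For weak noise the long-time state is stick-slip if $a>a_*$ and sliding if $a<a_*$.*

The value of $B$ is the usual Boltzmann exponent. We have $\dot H=cu-\epsilon u^2\le c^2/4\epsilon$, so $B\ge1/2$. Equality holds along the outward spiral produced by $c=2\epsilon u$, which can be followed from arbitrarily near the origin to $(-1,0)$. To find $J$, we construct a path and prove that it is optimal.

### 1. The escape path

The path has two legs. On the first, $0\le t\le s$, put $r=s-t$ and

$$c=hS'(r)-\tfrac12h^2S(r),\qquad u=\left[\epsilon K-K'+h(K-Q')+\tfrac12h^2Q\right](r), \tag{12}$$

with $y=\dot u+\epsilon u-c$. The identities $K''-\epsilon K'+K=0$ and $Q''-\epsilon Q'+Q=S'$ show that $\ddot u+\epsilon\dot u+u=\dot c$, so Eq. (4) holds. This leg ends with $u=-1$, $\dot u=0$, $c=h$, and $y=-\epsilon-h$.

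Using $Q''=\tfrac12(K'+S')-Q$, we find

$$y-\epsilon u=\tfrac12Rh^2-Nh-K.$$

The choice of $h$ in Eq. (10) makes this vanish at $t=0$. The path therefore starts at $z_0=(a,\epsilon a)$.

On the second leg, $s\le t\le s+h$, put $\xi=s+h-t$ and take

$$u=-1,\qquad y=-\epsilon-\xi,\qquad c=\xi.$$

Physically, a fluctuation keeps the plate barely moving while the spring reloads. Afterward we set $c=0$, and the plate follows the grazing noiseless orbit into the unit disc. The total action is Eq. (11).

We must check that $u\ge-1$ on the first leg. For $0<r<\pi/\Omega$ we have $K>0$ and $Q>0$. The function $1+\epsilon K-K'$ vanishes at zero and has derivative $K$, so it is positive. Also,

$$K-Q'=\frac{\sin\Omega r}{\Omega}\left(e^{\alpha r}-\tfrac12\cosh\alpha r\right)-\frac{\sinh\alpha r}{2\alpha}\cos\Omega r>0.$$

This is evident for $\Omega r\ge\pi/2$. For smaller $r$ it follows from $\tan\Omega r\ge\Omega r$ and $\alpha r\ge\tanh\alpha r$. Thus $u>-1$ until the end of the first leg.

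### 2. Optimality

We use the multiplier method for state constraints [19]. Let $p(t)$ be the control just constructed, and define

$$q(t)=\int_t^{s+h}p\,dt',\qquad m=\epsilon p+q-\dot p.$$

On the second leg, $m=1+\epsilon\xi+\xi^2/2>0$. On the first leg, $\dot m=0$ because $S''+\epsilon S'+S=0$. Evaluation at $r=0$ gives $m=0$ there.

Now take any control $\tilde c$ whose path starts at $z_0$ and keeps $u\ge-1$. Equation (4) gives

$$\frac{d}{dt}(pu+qy)=p\tilde c-mu.$$

Both $p$ and $q$ are continuous and vanish at $t=s+h$, so

$$\int p\tilde c\,dt=\int mu\,dt-(pu+qy)_{t=0}\ \ge\ -\int m\,dt-(pu+qy)_{t=0}.$$

Equality holds for $\tilde c=p$, since that path has $u=-1$ wherever $m\ne0$. Hence $\int p\tilde c\,dt\ge\int p^2dt$. The Cauchy-Schwarz inequality yields $\int\tilde c^2dt\ge\int p^2dt$, which proves Eq. (11).

### 3. Uniqueness of the threshold

Put $\chi=\tanh\alpha r$ and $\psi=\Omega^{-1}\sin\Omega r$. Then

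$$\frac{N}{\cosh\alpha r}=\cos\Omega r+\Big(\alpha+\frac1{2\alpha}\Big)\chi\psi,\qquad \frac{R}{\cosh\alpha r}=\Big(\frac12-\chi\Big)\psi-\frac{\chi\cos\Omega r}{2\alpha}.$$

If $N\le0$ at some $0<r<\pi/\Omega$, then $-\cos\Omega r\ge\alpha\chi\psi$, and so $R\ge\frac12(1-\chi)^2\psi\cosh\alpha r>0$. Since also $N(0)=1$, it follows that $N(s_0)>0$.

Consequently $h\to\infty$ and $J\to\infty$ as $s\to s_0$. At the other end, $s\to\pi/\Omega$, we have $K\to0$, $N<0$, and $R>0$, so $h\to0$ and $a\to\lambda$.

By Eq. (5), $J$ is also the least action over controls on $0\le t<\infty$ that keep $u\ge-1$. The path depends linearly on $(a,c)$, so $J$ is a finite convex function of $a$. It vanishes up to $\lambda$, and convexity makes it strictly increasing wherever it is positive. The curve (10) thus covers all $a>\lambda$ and meets $J=1/2$ at one value of $a$. Result 1 completes the proof.

For the two-coefficient law, the slip begins with $u=-1$ and $\dot u=\delta\equiv\Delta/(V\sqrt{kM})$. It follows that

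$$a=\max_{0\le t\le\pi/\Omega}\left[(\delta-\epsilon)S(t)-S'(t)\right].$$

This increases strictly from $1/\lambda$ to infinity as $\delta$ increases from zero. There is therefore a unique transition speed $V_*$, with stick-slip below it and sliding above it. It satisfies $V_*<V_0$, and $V_*\sqrt{kM}/\Delta$ depends only on $\epsilon$.

## C. General friction laws at weak damping

Let $\langle\cdot\rangle_\rho$ denote the average over $t$ with $u=\rho\cos t$. Define

$$w(\rho)=\frac{\langle ug\rangle_\rho}{\langle u^2d\rangle_\rho},\qquad B_0=\int_0^1w(\rho)\rho\,d\rho,\qquad \Sigma=\int_0^\pi d(\cos t)\cos^2t\,dt,$$

where $d(\cos t)$ is the noise function evaluated at $\cos t$.

**Result 3.** *Fix $g$ and $d$. As $\epsilon\to0$,*

$$B\to B_0,\qquad J(1+b\sqrt\epsilon)\to\frac{b^2}{4\Sigma}\quad\text{for each }b>0. \tag{13}$$

*At $a=1+b\sqrt\epsilon$ and small $\epsilon$, weak noise therefore selects sliding if $b<2\sqrt{\Sigma B_0}$ and stick-slip if $b>2\sqrt{\Sigma B_0}$.*

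By contrast, the noiseless threshold is $a=1+O(\epsilon)$, because only $O(\epsilon)$ of $H$ is dissipated in half a turn.

### 1. The barrier

The limit $B_0$ has the form familiar from energy diffusion [16, 17]. To prove it here, let $\mathcal L_0=y\partial_u-u\partial_y$ be the generator of rotations. Along any controlled path, a smooth function $U$ obeys

$$\dot U\le\left[\mathcal L_0U-\epsilon g\,\partial_uU+\epsilon d\,(\partial_uU)^2\right]+\frac{c^2}{4\epsilon d}. \tag{14}$$

Take $U=\kappa U_0+\epsilon U_1$, with $0<\kappa<1$ and $U_0=\int_0^{|z|}w\rho\,d\rho$. In the unit disc the bracket equals

$$\epsilon\left(\mathcal L_0U_1-\kappa wug+\kappa^2w^2u^2d\right)+O(\epsilon^2|z|^2).$$

By integrating around circles, choose $U_1$ so that the expression in parentheses equals its circular average. This $U_1$ is smooth and vanishes to second order at the origin. The average is $-\kappa(1-\kappa)w\langle ug\rangle\le-|z|^2/C$, so the bracket is nonpositive for small $\epsilon$. Every path to $u=-1$ must reach the unit circle. Hence $B\ge\kappa B_0-O(\epsilon)$.

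For the reverse inequality, first follow $u=\rho_0\epsilon t\sin t$ until $t=1/\epsilon$. This reaches radius $\rho_0+O(\epsilon)$ with action $O(\rho_0^2)$. Then apply $c=2\epsilon w(|z|)\,d(u)\,u$. The averaging theorem [20] applies over times of order $1/\epsilon$, and the averaged rates are

$$\dot H=\epsilon\langle ug\rangle,\qquad \dot I=\epsilon w\langle ug\rangle.$$

Radius $1+\gamma$ is thus reached with an additional action at most $\int_0^{1+\gamma}w\rho\,d\rho+o(1)$. The radius changes by $O(\epsilon)$ per turn, so the path has crossed $u=-1$ by then. Letting $\epsilon\to0$, followed by $\rho_0,\gamma\to0$ and $\kappa\to1$, gives $B\to B_0$.

### 2. The escape action

Initially $H=\frac12+b\sqrt\epsilon+O(\epsilon)$. A path of bounded action has $\int c^2dt=O(\epsilon)$, so it stays within $O(\sqrt\epsilon)$ of $(\cos t,-\sin t)$ for $t\le2\pi$. It crosses the negative $u$ axis at a time $t_1=\pi+O(\sqrt\epsilon)$, and the constraint requires $H(t_1)\le1/2$. Since $\dot H=cu-\epsilon ug$, the Cauchy-Schwarz inequality gives

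$$b\sqrt\epsilon-O(\epsilon)\le\Big|\int_0^{t_1}cu\,dt\Big|\le\sqrt{4\epsilon I}\,\sqrt{\Sigma+o(1)}.$$

Therefore $\liminf J\ge b^2/4\Sigma$.

Conversely, take $c=-\beta\sqrt\epsilon\,d(u)\,u$ with $\beta>b/\Sigma$. Then $H$ falls below $1/2$ at a time bounded away from $\pi$, while $u$ is still above $-1$. The action is at most $\beta^2\Sigma/4+o(1)$. Letting $\beta\to b/\Sigma$ proves Eq. (13).

If the noise is switched on at a fixed earlier phase of the acceleration, the same argument applies, with the integral defining $\Sigma$ extended back to that phase.

### 3. The transition speed

For viscous friction, $B_0=1/2$ and $\Sigma=\pi/2$. Thus $a_*\simeq1+\sqrt{\pi\epsilon}$, whereas $\lambda\simeq1+\pi\epsilon/2$. For the two-coefficient law at bounded $\delta$, we have $a^2=1+\delta^2+O(\epsilon)$. The transition occurs at $\delta^2\simeq2\sqrt{\pi\epsilon}$, that is,

$$V_*\simeq\frac{\Delta}{\sqrt{kM}}\,(4\pi\epsilon)^{-1/4}=\frac{\Delta}{(4\pi\eta)^{1/4}(kM)^{3/8}},\qquad \frac{V_*}{V_0}\simeq(\pi\epsilon)^{1/4}. \tag{15}$$

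For a general $g$ and $d$ with an instantaneous friction drop, the first expression holds with $4\pi$ replaced by $16\Sigma B_0$. The quantities $\epsilon$, $\Sigma$, and $B_0$ are then evaluated at $V_*$.

## D. Stiff springs

We now keep the noise fixed. For the two-coefficient law, letting $k\to\infty$ at fixed $V$ gives $\epsilon\to0$ and $\delta=\epsilon\Delta/\eta V$, so $a=1+O(\epsilon)$.

**Result 4.** *Take viscous friction and fix $\theta>0$. Let $\epsilon\to0$ with $a=1+O(\sqrt\epsilon)$ and with $\sigma\le C(1+|y(\tau)|)$ uniformly in $\epsilon$. The fraction of time spent in the first stage tends to zero. The time-averaged distribution of $z$ converges to the density proportional to $e^{-H/\theta}$ on the unit disc.*

The peak-to-peak spring deflection is $A=2|z|V\sqrt{M/k}$. Its mean square under the limiting distribution is

$$\overline{A^2}=\frac{8\Theta}{k}\left(1-\frac{X}{e^X-1}\right),\qquad X=\frac{MV^2}{2\Theta}. \tag{16}$$

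This is an analytic, increasing function of $V$, so there is no amplitude drop at any speed.

In the proof, constants are independent of $\epsilon$. For each $\epsilon$ the mean $\mathbb E\tau$ is finite, by the trial argument of Sec. III.A.2 with a large disc.

### 1. Slips become long

Pass to a subsequence along which $(a-1)/\sqrt\epsilon\to b$. On bounded time intervals the motion tends to uniform rotation. The process $(|z|-1)/\sqrt\epsilon$ converges in distribution to

$$b+\sqrt{2\theta}\int_0^t\cos t'\,dW.$$

Its values at $t=\pi,3\pi,\dots$ form a random walk with centered Gaussian steps. In the limit, there is no arrest before $2\pi n$ if the first $n$ values are negative. The time for such a walk to become positive has infinite mean, so Fatou's lemma gives $\mathbb E\tau\to\infty$.

Itô's formula gives $\mathbb EH(\tau)\le H(0)+\epsilon\theta\,\mathbb E\tau$. Hence $\mathbb E\sigma=o(\mathbb E\tau)$, which is the first assertion.

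### 2. Excursions outside the disc are small

Divide the slip into segments. Each ends at arrest, or at the first time that $|z|\le1$ once a unit of time has elapsed. There are at most $\tau+1$ segments, and each starts with $H\le\frac12+O(\sqrt\epsilon)$.

While $|z|>1$, the polar angle advances at the rate $1+O(\epsilon)$, plus a martingale whose variance grows at a rate $O(\epsilon)$. The path cannot cross the negative $u$ axis there without having been arrested. From any state, a segment older than one time unit therefore ends within a further $3\pi$ with probability $1-O(\epsilon^2)$. Segment lengths thus have uniformly geometric tails.

Let $Y$ be the largest value of $(H-\frac12)_+$ in a segment, truncated at 1. Over a time $1+3\pi$, the largest change of $H$ has fourth moment $O(\epsilon^2)$. Hence $\mathbb EY^4=O(\epsilon^2)$, conditionally on earlier segments.

Two conclusions follow. The mean time per segment spent at $H>\frac12+\gamma$ tends to zero, so every limiting distribution lies in the closed unit disc. Also, for any $\Lambda>0$, we may sum the bound $Y^2\mathbf 1_{Y^2>\Lambda\epsilon}\le Y^4/\Lambda\epsilon$ over segments to obtain

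$$\mathbb E\min\{(H(\tau)-\tfrac12)^2,1\}\le\Lambda\epsilon+\frac{C\epsilon}{\Lambda}(\mathbb E\tau+1).$$

Since $\Lambda$ is arbitrary and $\mathbb E\tau\to\infty$, the left side is $o(\epsilon\,\mathbb E\tau)$.

### 3. The limiting distribution

The generator of Eq. (3) is $\mathcal L_0+\epsilon\mathcal L_1$, with $\mathcal L_1=-u\partial_u+\theta\partial_u^2$. Let $\mu_\epsilon$ be the time-averaged distribution during slip. For smooth $\varphi$ of compact support, Itô's formula gives

$$\int(\mathcal L_0+\epsilon\mathcal L_1)\varphi\,d\mu_\epsilon=\frac{\mathbb E\varphi(z(\tau))-\varphi(z_0)}{\mathbb E\tau}. \tag{17}$$

The right side tends to zero, so any limit $\mu$ is rotationally invariant.

Next take $\varphi=\varphi(H)$ with $\varphi'(\frac12)=0$. Then $\mathcal L_0\varphi=0$. The right side of Eq. (17) is $o(\epsilon)$, by the preceding estimate and $(H(0)-\frac12)^2=O(\epsilon)$. Dividing by $\epsilon$ and averaging $u^2$ around circles gives

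$$\int\left[\theta H\varphi''+(\theta-H)\varphi'\right]d\mu=0.$$

Let $f$ be any smooth function with $\int_0^{1/2}fe^{-H/\theta}dH=0$. The choice

$$\varphi'(H)=\frac{e^{H/\theta}}{\theta H}\int_0^Hf(H')e^{-H'/\theta}dH',$$

with $\varphi$ cut off at large $H$, is admissible and makes the bracket equal to $f$ on $[0,\frac12]$. Thus $\int f\,d\mu=0$ for every such $f$. This identifies $\mu$ and proves Result 4. Equation (16) follows from the mean of the truncated exponential distribution.

# IV. Discussion and Conclusion

## A. Summary of results

For weak noise, the motion consists of stick-slip episodes of about $e^{J/\theta}$ cycles and sliding episodes lasting about $e^{B/\theta}$. The long-time state changes discontinuously where $J=B$. Equations (10) and (11) locate this point exactly for viscous friction, and Eq. (13) does so for general laws at weak damping.

The difference between Eqs. (1) and (15) has a simple origin. Mean damping removes an energy of order $\epsilon$ per cycle, but the fluctuations of that energy scale as $\sqrt\epsilon$. A fluctuation large enough to end stick-slip is rare, but so is the one needed to restart it. The noise strength cancels when the two exponents are compared.

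## B. Comparison to experiments and earlier theories

The model accounts qualitatively for four features of the transition reported in Ref. [1]:

1. The transition speed decreases with stiffness. Equation (15) gives $k^{-3/8}$ at fixed $\eta$, compared with $k^{-1/4}$ from Eq. (1).
2. The amplitude can drop discontinuously (Result 1).
3. The oscillations are strongly modulated near the transition, where the two states have comparable lifetimes.
4. The drop disappears for stiff springs (Result 4).

Stiffness connects the sharp and gradual limits because it increases the effective noise at the transition:

$$\theta_*=\frac{\Theta}{MV_*^2}\simeq\frac{\Theta k}{\Delta^2}\sqrt{4\pi\epsilon}\ \propto\ k^{3/4}.$$

We expect the crossover near $\theta_*\approx1$. This location is an estimate, since only the two limits have been proved.

The theory can be tested without a model of fluidization. For viscous friction and weak noise, the ratio of peak slip speed to driving speed at the transition should be $1+a_*(\epsilon)$. The damping $\epsilon$ can be measured from the decay of small oscillations during sliding. Reference [1] does not report this damping, and we have made no quantitative fit.

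The noiseless threshold remains relevant to short runs. By Result 1(a), a run of $n$ cycles that starts in stick-slip is likely to leave it when $J\lesssim\theta\ln n$. Fast sweeps should therefore show hysteresis extending toward $V_0$, while sufficiently long runs locate $V_*$.

## C. Future work

The reproducible peak speed and the white noise are assumptions, and have not been derived from grain dynamics. Aging would make the peak speed depend on the preceding sticking time. Noise correlated over a finite slip distance [10, 11] would require a different action. The irregular slips at low speed and the microscopic precursors seen in Ref. [1] also lie outside this model. Measuring the two lifetimes separately, in a long or annular cell, would test whether these effects alter the selected speed.

# References and Notes

[1] S. Nasuno, A. Kudrolli, A. Bak, and J. P. Gollub, Phys. Rev. E **58**, 2161 (1998); arXiv:cond-mat/9807018.

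[2] F. Heslot, T. Baumberger, B. Perrin, B. Caroli, and C. Caroli, Phys. Rev. E **49**, 4973 (1994).

[3] B. V. Derjaguin, V. E. Push, and D. M. Tolstoi, in *Proceedings of the Conference on Lubrication and Wear* (Institution of Mechanical Engineers, London, 1957).

[4] F.-J. Elmer, J. Phys. A **30**, 6057 (1997).

[5] A. A. Batista and J. M. Carlson, Phys. Rev. E **57**, 4986 (1998).

[6] H. Hayakawa, Phys. Rev. E **60**, 4500 (1999).

[7] F. Lacombe, S. Zapperi, and H. J. Herrmann, Eur. Phys. J. E **2**, 181 (2000).

[8] I. S. Aranson and L. S. Tsimring, Phys. Rev. E **65**, 061303 (2002).

[9] A. Rezzouk and A. Rosso, arXiv:2611.19863 (2026).

[10] A. Baldassarri, F. Dalton, A. Petri, S. Zapperi, G. Pontuale, and L. Pietronero, Phys. Rev. Lett. **96**, 118002 (2006).

[11] P. Le Doussal, A. Petković, and K. J. Wiese, Phys. Rev. E **85**, 061116 (2012).

[12] A. Abed Zadeh, J. Barés, and R. P. Behringer, Phys. Rev. E **99**, 040901(R) (2019).

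[13] A. Baule, H. Touchette, and E. G. D. Cohen, Nonlinearity **24**, 351 (2011).

[14] Y. Visell, EPL **95**, 68006 (2011).

[15] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012). The division into trials in Sec. III.A.2 follows their method.

[16] M. I. Dykman and M. A. Krivoglaz, Sov. Phys. JETP **50**, 30 (1979).

[17] H. Risken, *The Fokker-Planck Equation*, 2nd ed. (Springer, 1989), Chap. 11.

[18] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[19] R. F. Hartl, S. P. Sethi, and R. G. Vickson, SIAM Rev. **37**, 181 (1995).

[20] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007). For a smooth periodic system with slow rates of order $\epsilon$, solutions stay within $O(\epsilon)$ of the averaged solutions for times of order $1/\epsilon$, as long as these remain in a compact part of the domain.
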